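\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\hComp}{\mathrm{hComp}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathcal{S}_p}

\begin{document}

\begin{center}
{\LARGE\bfseries Rectification of algebras on finite complexes}\\[1cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A finite set of equations is \emph{compatible} with a space $A$ if it can be satisfied by continuous operations on $A$. Taylor asked whether, for a fixed finite complex $A$, the compatible sets can be recognized or at least enumerated by an algorithm. We show that they can be enumerated if and only if every finite set of equations satisfiable on $A$ up to homotopy is also satisfiable strictly. For every other finite complex the problem is $\Sigma^1_1$-complete. We prove that tori are the only connected finite H-complexes with this rectification property, which settles the problem for $S^3$, $S^7$ and all compact connected Lie groups. A simply connected complex which is not an H-space is shown to admit only trivial equations, unless one of its $p$-completions has a repeated factor which is not an H-space. We deduce the exact complexity of the problem for all connected graphs, compact connected surfaces and simply connected products of spheres.
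\end{abstract}

\tableofcontents

\section*{Introduction}

The question of which spaces carry which algebraic structures was put forward by Wallace \cite{wallace} in 1955. Its best known instance is Adams' theorem \cite{adams} that $S^1$, $S^3$ and $S^7$ are the only connected spheres with a continuous unital multiplication. Taylor has studied the question for arbitrary equations in a series of papers \cite{sae,eri,survey,approx}. Let us call a finite set of equations a \emph{theory}, and write $\Comp(A)$ for the set of theories which can be satisfied by continuous operations on the space $A$.

Some theories can be satisfied by projections and constants, and hence on any space. These are called \emph{undemanding}, and we use the same word for a space which is compatible with no others. Taylor \cite{sae} proved that a number of spaces are undemanding, among them the spheres $S^n$ with $n\geq 2$ and $n\neq 3,7$, the figure eight, the projective plane and the Klein bottle. For these the set $\Comp(A)$ is decidable. He also described $\Comp(A)$ for the powers of these spaces and for the circle. In the other direction, he proved that $\Comp(\R)$ is undecidable \cite{eri}. His survey \cite{survey} takes up the case of a general finite complex $A$. It asks whether $\Comp(A)$ is decidable or recursively enumerable, and whether simple operations always suffice (\S 9.4). It also points out that the list of undemanding complexes remains to be extended (\S 6.1).

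We will show that enumerability is a matter of \emph{rectification}. Let $\hComp(A)$ be the set of theories which can be satisfied on $A$ up to homotopy. We say that $A$ is \emph{rectifying} if $\Comp(A)=\hComp(A)$. The strict operations are not required to be homotopic to the given ones.

\begin{main}\label{A}
Let $A$ be a finite complex. If $A$ is rectifying, then $\Comp(A)$ is recursively enumerable. If $A$ is not rectifying, then $\Comp(A)$ is $\Sigma^1_1$-complete.
\end{main}

Thus a single theory which cannot be rectified takes the problem beyond the arithmetical and hyperarithmetical hierarchies. The proof turns homotopies into strict operations with an extra parameter. The parameter ranges over a retract of $A$, and further equations force the two ends of the homotopies to coincide precisely when a given tree is well founded.

Theorem \ref{A} leaves us with a problem in homotopy theory, to which most of this paper is devoted. For H-spaces we solve it completely.

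\begin{main}\label{B}
Let $A$ be a connected finite complex which admits an H-space structure. Then $A$ is rectifying if and only if it is homeomorphic to a torus $T^n$, $n\geq 0$. The set $\Comp(A)$ is $\Sigma^0_1$-complete if $A$ is a torus of positive dimension, and $\Sigma^1_1$-complete if $A$ is not a torus.
\end{main}

For simply connected complexes we use product decompositions of the $p$-completions $A^\wedge_p$. Call $A$ \emph{square-free} if no $A^\wedge_p$ is equivalent to a product $Y\times Y\times Z$ in which $Y$ is not an H-space.

\begin{main}\label{C}
Let $A$ be a simply connected, square-free finite complex with more than one point. If $A$ is an H-space, then $\Comp(A)$ is $\Sigma^1_1$-complete. Otherwise $A$ is undemanding and $\Comp(A)$ is decidable.
\end{main}

Repeated factors are treated in Theorem \ref{thm:powers}. It shows for instance that the problem is decidable for $S^2\times S^3$ and for $S^2\times S^2\times S^3\times S^3$, but $\Sigma^1_1$-complete for $S^2\times S^2\times S^3$. We do not obtain a list of all rectifying complexes, nor do we determine for each of them whether the enumerable set $\Comp(A)$ is decidable.

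The paper is organized as follows:
\begin{itemize}
\item Section 1 proves Theorem \ref{A} and deduces that being undemanding is a homotopy invariant of finite complexes.
\item Section 2 proves Theorem \ref{B}. We find equations which hold up to homotopy on a given H-space, but which force asphericity when they hold strictly.
\item Section 3 studies maps between products of $p$-complete spaces and proves Theorem \ref{C}.
\item Section 4 applies these results to several classes of complexes.
\item The appendix contains a recursion-theoretic construction used in Section 1 and a local-to-global principle used in Section 3.
\end{itemize}

\section*{Preliminaries}

A \emph{finite complex} is the realization of a nonempty finite simplicial complex, and $I=[0,1]$. A \emph{theory} consists of finitely many operation symbols, constants included, and finitely many equations $s\approx t$ between terms. A \emph{model} on a space $A$ is an interpretation of the symbols by continuous maps $A^k\to A$ for which the equations hold. In a \emph{homotopy model} the two sides of each equation are only required to be freely homotopic. A homotopy model is an algebra in the homotopy category, so it satisfies all equational consequences of the theory up to homotopy, and $\hComp(A)$ depends only on the homotopy type of $A$.

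Let $m\geq 1$. A \emph{coordinate operation} of rank $m$ and arity $k$ is given by a function
\[
s\colon\{1,\dots,m\}\longrightarrow \bigl(\{1,\dots,k\}\times\{1,\dots,m\}\bigr)\sqcup\{*\}.
\]
For any pointed space $B$ it defines a map $(B^m)^k\to B^m$, whose $j$-th coordinate is the input coordinate $s(j)$, or the base point if $s(j)=*$. Coordinate operations are closed under composition and are determined by their effect when $B$ has two points. As in Taylor's work, a theory is called \emph{$m$-undemanding} if it can be satisfied by coordinate operations of rank $m$, and \emph{undemanding} if it is $1$-undemanding. This can be decided by a finite search. An $m$-undemanding theory is compatible with every space $B^m$. A theory which is both $m$-undemanding and $m'$-undemanding is $(m+m')$-undemanding, as one sees by taking a product.

Given a theory $\Sigma$ and a new unary symbol $e$, its \emph{relativization} $\Sigma^e$ consists of the equations
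\[
e(ex)\approx ex,\qquad e(F(x_1,\dots,x_k))\approx F(x_1,\dots,x_k),\qquad
s(ex_1,\dots,ex_l)\approx t(ex_1,\dots,ex_l),
\]
for all symbols $F$ and equations $s\approx t$ of $\Sigma$. In a model of $\Sigma^e$ the image of $e$ is a model of $\Sigma$. Conversely, suppose $\iota\colon J\to A$ and $r\colon A\to J$ satisfy $r\iota=\mathrm{id}$. A model of $\Sigma$ on $J$ then gives a model of $\Sigma^e$ on $A$, with $e=\iota r$ and with $F$ interpreted as $\iota\circ F\circ r^k$. The same construction applies to homotopy retracts and homotopy models.

Completeness always refers to computable many-one reductions, and $\Sigma^0_1$ means recursively enumerable. We use the following standard results; see \cite{sacks} for the first two.
\begin{itemize}
\item[(R1)] For every $\Sigma^1_1$ set $S\subseteq\N$ there is a uniformly computable sequence of trees $T_n\subseteq\N^{<\N}$ such that $n\in S$ if and only if $T_n$ has an infinite branch. A $\Sigma^1_1$-complete set is not $\Pi^1_1$, and in particular not $\Sigma^0_1$.
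\item[(R2)] If $R(n,\alpha)$ is arithmetical, the set of $n$ for which $R(n,\alpha)$ holds for some hyperarithmetical $\alpha\in\N^\N$ is $\Pi^1_1$.
\item[(R3)] Every recursively enumerable relation on $\N$ is Diophantine, and the solvability of polynomial equations in $\Z$ is $\Sigma^0_1$-complete \cite{mat}.
\item[(R4)] The first-order theory of the real field is decidable \cite{tarski}.
\end{itemize}

\section{The dichotomy}

In this section $A$ is an arbitrary finite complex, which we regard as a subcomplex of a standard simplex.

\subsection{Upper bounds}

Call a map $A^k\to A$ \emph{rational} if it is affine with rational coefficients on the simplices of a triangulation with rational vertices. By simplicial approximation such maps are dense in the uniform metric. A \emph{code} for a continuous map is a sequence of rational maps $f_i$ converging to it, with $\|f_i-f_{i+1}\|\leq 2^{-i}$.

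\begin{proposition}\label{prop:upper}
The set $\Comp(A)$ is $\Sigma^1_1$ and the set $\hComp(A)$ is $\Sigma^0_1$.
\end{proposition}
\begin{proof}
Being a code is an arithmetical condition. Operations given by codes satisfy an equation if and only if the distance between its two sides, evaluated on the $i$-th approximations, tends to $0$. This is again arithmetical, which proves the first claim.

In a homotopy model we may replace the operations by piecewise linear ones. By relative simplicial approximation the homotopies may then be taken piecewise linear as well. For each bound on the number and degrees of the defining polynomials, the existence of continuous semialgebraic operations and homotopies within that bound is a first-order sentence about $\R$. By (R4) we can search through all bounds. (A similar search is used in \cite[\S 7]{approx}.)
\end{proof}

\subsection{Homotopies as operations}

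The lower bound uses the following theories, which are constructed in Appendix \ref{app:test}.

\begin{proposition}\label{prop:test}
For every $\Sigma^1_1$ set $S\subseteq\N$ there is a computable sequence of theories $W_n$, containing constants $0$ and $1$, such that:
\begin{itemize}
\item[(i)] if $n\in S$, then $W_n$ has a model on $I$ in which $0$ and $1$ have their usual values;
\item[(ii)] if $n\notin S$, then $0=1$ in every model of $W_n$ on a compact Hausdorff space.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{A}]
The rectifying case follows from Proposition \ref{prop:upper}. Otherwise fix a theory $\Sigma\in\hComp(A)\setminus\Comp(A)$. Then $A$ is not discrete, so it has an edge. We identify this edge with $I$. By Tietze's theorem it is a retract of $A$.

Let $S$ be a $\Sigma^1_1$ set. Define a theory $\Gamma_n$ by starting from $W_n^e$ and adding the symbols of $\Sigma$, but not its equations. Instead, for each equation $s(\bar x)\approx t(\bar x)$ of $\Sigma$, add a new symbol $G$ and the equations
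\[
G(\bar x,0)\approx s(\bar x),\qquad G(\bar x,1)\approx t(\bar x).
\]
Suppose $n\in S$. By (i) there is a model of $W_n^e$ on $A$ in which $e$ is a retraction onto $I$. Interpret the symbols of $\Sigma$ as in a homotopy model. If $G'\colon A^k\times I\to A$ is a homotopy from $s$ to $t$, put $G(\bar x,y)=G'(\bar x,ey)$. This is a model of $\Gamma_n$.

Suppose $n\notin S$, and that $\Gamma_n$ has a model on $A$. The image of $e$ is a compact Hausdorff model of $W_n$, so $0=1$. Then all equations of $\Sigma$ hold strictly on $A$, a contradiction. Hence $n\mapsto\Gamma_n$ reduces $S$ to $\Comp(A)$.
\end{proof}

\begin{corollary}\label{cor:invariance}
A finite complex $A$ is undemanding if and only if every theory in $\hComp(A)$ is undemanding. In particular, this property is a homotopy invariant of finite complexes.
\end{corollary}
\begin{proof}
If $A$ is undemanding, then $\Comp(A)$ is the decidable set of undemanding theories, so $A$ is rectifying by Theorem \ref{A}. The converse is clear.
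\end{proof}

\begin{corollary}\label{cor:wild}
If $A$ is not rectifying, there is a theory which has a model on $A$, but has neither a semialgebraic model on $A$ nor a model on $A$ with hyperarithmetical codes.
\end{corollary}
\begin{proof}
The theories with a semialgebraic model form a $\Sigma^0_1$ set by (R4). Those with a hyperarithmetical model form a $\Pi^1_1$ set by (R2). The union of these sets is $\Pi^1_1$, so it is a proper subset of $\Comp(A)$.
\end{proof}

\section{H-spaces}

Rationally, sufficiently long commutators and associators in a finite H-space vanish. We will show that they vanish integrally, up to homotopy, once their arguments are raised to suitable powers. In a strict model the power maps turn out to be surjective, so that the commutators and associators themselves vanish. The resulting torus theorem may be compared with Hubbuck's theorem on homotopy commutative H-spaces \cite{hubbuck}, which we do not use.

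\subsection{Identities up to homotopy}

For a multiplication on a space $X$ and $r\geq1$, let $P_r(x)=x(x(\cdots x))$, with $r$ factors. A \emph{power map} is a composite of maps $P_r$. The use of such maps to kill torsion obstructions is classical; see \cite{zabrodsky}.

\begin{lemma}\label{lem:power}
Let $X$ be a connected H-space whose cohomology over a field $k$ is finite-dimensional. Then $P_r^*$ is an automorphism of $\tilde H^*(X;k)$ if $r\neq0$ in $k$, and is nilpotent otherwise.
\end{lemma}
\begin{proof}
The coproduct of a class $u$ of positive degree is $u\otimes1+1\otimes u$ modulo $\tilde H^*\otimes\tilde H^*$. Hence $P_r^*u=ru$ modulo decomposables. If $r\neq0$, then $P_r^*$ is surjective and so bijective. If $r=0$, it maps the $j$-th power of the nilpotent ideal $\tilde H^*$ into the $2j$-th power.
\end{proof}

\begin{lemma}\label{lem:kill}
Let $X$ and $Y$ be connected finite H-complexes, and let $f\colon X\to Y$ be zero on reduced rational homology. Then $fP$ is null-homotopic for some power map $P$ of $X$.
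\end{lemma}
\begin{proof}
Let $n\geq1$ and let $\pi$ be a finitely generated abelian group. We first claim that $P_p^*$ is nilpotent on the $p$-primary torsion of $H^n(X;\pi)$. For $\pi=\Z/p^j$ this follows from Lemma \ref{lem:power} by induction on $j$. For $\pi=\Z$, the elements of order $p$ are Bocksteins of reduced mod $p$ classes, so $P_p^*$ is nilpotent on them. An endomorphism of a finite abelian $p$-group which is nilpotent on the elements of order $p$ is nilpotent. This proves the claim. It follows that some power map kills all torsion in $H^n(X;\pi)$.

By Hopf's theorem $H^*(Y;\Q)$ is free, so the simple space $Y$ is rationally a product of Eilenberg--MacLane spaces. Hence the Hurewicz map $\pi_nY\otimes\Q\to H_n(Y;\Q)$ is injective.

Now suppose that $f$ is constant on the $(n-1)$-skeleton, as we may for $n=1$. Its restrictions to the $n$-cells form a cocycle, whose class $c\in H^n(X;\pi_nY)$ is the obstruction to deforming $f$ to a map which is constant on the $n$-skeleton. Evaluation of $c$, followed by the Hurewicz map, is $f_*\colon H_nX\to H_nY$. This is rationally zero, so $c$ is torsion. Choose a power map $P$ with $P^*c=0$ and make it cellular. Then $fP$ can be deformed to be constant on the $n$-skeleton, and it is still zero on reduced rational homology. We conclude by induction on $n$.
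\end{proof}

The theory of \emph{loops} has a constant $1$, a multiplication, two divisions and the equations
\[
1x\approx x\approx x1,\qquad x\backslash(xy)\approx y\approx x(x\backslash y),\qquad (yx)/x\approx y\approx (y/x)x.
\]
A connected H-complex is a homotopy model of this theory. Indeed, the shear maps $(x,y)\mapsto(x,xy)$ and $(x,y)\mapsto(x,yx)$ are isomorphisms on homotopy groups, and their homotopy inverses provide the divisions.

Define \emph{central words} as follows. A variable is a central word of depth $0$. If $t$ is a central word of depth $j$ and $y,z$ are new variables, then
\[
(ty)/(yt),\qquad ((ty)z)/(t(yz)),\qquad ((yt)z)/(y(tz)),\qquad ((yz)t)/(y(zt))
\]
are central words of depth $j+1$. Up to renaming there are finitely many central words of each depth. A central word of depth $j$ has more than $j$ variables. By induction, the loop axioms imply that it takes the value $1$ whenever one of its variables is $1$.

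\begin{proposition}\label{prop:laws}
Let $H$ be a connected finite H-complex of dimension $d$. For every central word $w$ of depth $d$ there is a power map $P$ such that the equation
\begin{equation}\label{eq:law}
w(Px_1,\dots,Px_k)\approx1
\end{equation}
holds on $H$ up to homotopy.
\end{proposition}
\begin{proof}
The map $w\colon H^k\to H$ is null-homotopic on each subspace $\{x_i=1\}$. For $u\in\tilde H^*(H;\Q)$ the class $w^*u$ therefore lies in $\tilde H^*(H;\Q)^{\otimes k}$, which is concentrated in degrees at least $k>d$. Hence $w^*u=0$. Now apply Lemma \ref{lem:kill}, giving $H^k$ the product multiplication.
\end{proof}

We write $\Theta_H$ for the theory consisting of the loop axioms and one such equation \eqref{eq:law} for each central word of depth $d$. Thus $\Theta_H\in\hComp(H)$.

\subsection{Topological loops}

We now examine the strict models of $\Theta_H$. For later use we allow them to be Cartesian factors of finite complexes. Call a space \emph{aspherical} if every map into it from $S^n$, $n\geq2$, extends over the disc.

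\begin{lemma}\label{lem:onto}
Suppose that $L\times B$ is homeomorphic to a connected finite complex and that $L$ is a topological loop. Then every map $q\colon L\to L$ inducing an isomorphism on rational cohomology is surjective.
\end{lemma}
\begin{proof}
Both $L$ and $B$ are retracts of the complex, so they are compact, connected and locally contractible. Let $d$ be the dimension of the complex, and let $U\subseteq L\times B$ be the set of points with a neighbourhood homeomorphic to $\R^d$. This set is open and nonempty. It is invariant under the left translations of $L$, which act transitively on $L$. Hence $U=L\times V$ with $V$ open in $B$. Choose a nonempty connected open set $V_0\subseteq V$ whose inclusion into $V$ is null-homotopic. Then $W=L\times V_0$ is a connected $d$-manifold.

We claim that $W$ is orientable. A closed path in $W$ is freely homotopic in $U$ to one of the form $(\gamma(t),v)$ with $\gamma(0)=\gamma(1)=1$. This is the track of $(1,v)$ under the isotopy $(x,b)\mapsto(\gamma(t)x,b)$ of $U$. The isotopy begins and ends at the identity, so the path preserves local orientations.

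Thus $H^d_c(W;\Q)=\Q$. The K\"unneth theorem for sheaf cohomology with compact supports \cite{bredon} gives a natural isomorphism
\[
H^*_c(W;\Q)\cong H^*(L;\Q)\otimes H^*_c(V_0;\Q).
\]
So the proper map $q\times\mathrm{id}\colon W\to W$ has nonzero degree, and is therefore surjective.
\end{proof}

\begin{lemma}\label{lem:nilpotent}
A compact metrizable topological loop $L$ on which all central words of some depth $d$ are identically $1$ is aspherical.
\end{lemma}
\begin{proof}
We use induction on $d$. If $d=0$, then $L$ is a point. Otherwise let $Z$ be the centre of $L$, the closed set of elements which commute and associate with all elements. It is an abelian group and a normal subloop \cite{bruck}. It acts freely on $L$ by multiplication, and $L/Z$ is again a compact metrizable topological loop. The central words of depth $d-1$ take their values in $Z$, so $L/Z$ is aspherical by induction.

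Choose closed subgroups $Z=K_0\supseteq K_1\supseteq\cdots$ with trivial intersection such that each $Z/K_i$ is a Lie group \cite{hm}. By compactness $L=\varprojlim L/K_i$. A free action of a compact Lie group on a completely regular space defines a principal bundle \cite{gleason}. So $L/K_{i+1}\to L/K_i$ is a bundle with fibre $K_i/K_{i+1}$, a finite disjoint union of tori.

Given $S^n\to L$ with $n\geq2$, extend its composite to $L/K_0$ over the disc. The fibres are aspherical, so the extension lifts successively to all $L/K_i$, relative to $S^n$. In the limit we obtain an extension to $L$.
\end{proof}

\begin{proposition}\label{prop:strict}
Suppose that $L\times B$ is homeomorphic to a connected finite complex and that $L$ is a model of $\Theta_H$. Then $L$ is aspherical. If $L$ is simply connected, it is a point.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:power} and \ref{lem:onto} the power maps of $L$ are surjective. The equations \eqref{eq:law} therefore give the hypothesis of Lemma \ref{lem:nilpotent}. If $L$ is also simply connected, then it is weakly contractible, and Lemma \ref{lem:onto} shows that a constant map $L\to L$ is surjective.
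\end{proof}

\subsection{Tori}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose $A$ is rectifying. Then it carries a model of $\Theta_A$, so it is aspherical by Proposition \ref{prop:strict}. Its fundamental group is finitely generated and abelian, and it is torsion-free because $A$ is aspherical and finite-dimensional. Hence $A\simeq T^n$ for some $n$. The theory of abelian groups then lies in $\hComp(A)=\Comp(A)$, so $A$ carries the structure of a compact connected abelian group. The Pontryagin dual of such a group is its first integral \v Cech cohomology group \cite{hm}, which here is $\Z^n$. So $A$ is homeomorphic to $T^n$.

Conversely, every map $(T^n)^k\to T^n$ is homotopic to a unique homomorphism. Replacing the operations of a homotopy model by these homomorphisms gives a model. So $T^n$ is rectifying. For $n=1$ this is the description of $\Comp(S^1)$ in \cite[Theorems 42--43]{sae}.

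By Theorem \ref{A} it remains to show that $\Comp(T^n)$ is $\Sigma^0_1$-hard for $n\geq1$. Given $Q\in\Z[a_1,\dots,a_r]$, consider the theory of an abelian group with endomorphisms $e_{ij}$, for $1\leq i,j\leq n$, and $a_1,\dots,a_r$. We require that $e_{ij}e_{kl}=\delta_{jk}e_{il}$ and $\sum e_{ii}=\mathrm{id}$, that the $a_i$ commute with each other and with the $e_{jk}$, and that $Q(a_1,\dots,a_r)=0$. An integer zero of $Q$ gives a model on $T^n$. Conversely, a model on $T^n$ induces endomorphisms of $\pi_1T^n=\Z^n$ with the same relations. Then $\Z^n\cong(e_{11}\Z^n)^n$, so $e_{11}\Z^n\cong\Z$. The $a_i$ act on this group by integers which form a zero of $Q$. Now apply (R3).
\end{proof}

\section{Simply connected complexes}

In this section we show that an operation on a $p$-complete space can only rearrange the copies of certain factors. This turns homotopy models into coordinate operations.

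\subsection{Indecomposable spaces}

Let $\Sp$ be the class of simply connected spaces of CW type whose homotopy groups are finitely generated $\Z_p$-modules and whose total mod $p$ homology is finite-dimensional. It contains the $p$-completions of simply connected finite complexes and is closed under finite products and retracts. We work up to homotopy and take maps to be pointed, which is no restriction for simply connected spaces.

We recall some facts from \cite[Ch.~VI]{bk}. On simply connected spaces, $p$-completion preserves finite products and mod $p$ homology, and there is a natural exact sequence
\begin{equation}\label{eq:bk}
0\to\mathrm{Ext}(\Z/p^\infty,\pi_nX)\to\pi_nX^\wedge_p\to\mathrm{Hom}(\Z/p^\infty,\pi_{n-1}X)\to0.
\end{equation}
The spaces in $\Sp$ are $p$-complete, so a mod $p$ homology isomorphism between them is an equivalence. In particular, a composite of self-maps of such a space is an equivalence only if each of them is.

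A space in $\Sp$ is \emph{indecomposable} if it is neither contractible nor a product of two noncontractible spaces. By induction on the dimension of its homology, every space in $\Sp$ is a finite product of indecomposable ones.

We will use Fitting's lemma. For an endomorphism $\alpha$ of a finitely generated $\Z_p$-module $V$, it gives a unique invariant decomposition $V=U\oplus N$ such that $\alpha$ is invertible on $U$ and nilpotent on $N/pN$. We call $(U,N)$ the \emph{Fitting pair} of $\alpha$. Its use for splitting spaces is well established; see \cite{wilkerson,ak,fp}. The point below is that the spaces need not have a multiplication.

Fix an indecomposable $Y\in\Sp$. Let $d$ be the top degree of its mod $p$ homology and put $V=\bigoplus_{n\leq2d+1}\pi_nY$. A self-map of $Y$ which is invertible on $V$ is an equivalence.

\begin{lemma}\label{lem:split}
If two self-maps of $Y$ induce endomorphisms of $V$ with Fitting pairs $(U,N)$ and $(N,U)$, then $U=0$ or $N=0$.
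\end{lemma}
\begin{proof}
For a self-map $a$, let $T_a$ be the $p$-completion of its mapping telescope. Let $(U_n,N_n)$ be the Fitting pair of $a$ on $\pi_nY$. Since $a$ is nilpotent on $N_n/pN_n$ and on the torsion of $N_n$, the colimit of $N_n$ along $a$ is uniquely $p$-divisible. By \eqref{eq:bk}, the map $\pi_nY\to\pi_nT_a$ kills $N_n$ and restricts to an isomorphism on $U_n$. Moreover $H_*(T_a;\F_p)$ is the colimit of $H_*(Y;\F_p)$ along $a$. So $T_a\in\Sp$, and its homology vanishes above degree $d$.

If $a$ and $b$ are the given maps, then $Y\to T_a\times T_b$ is an isomorphism on $\pi_n$ for $n\leq2d+1$. It is thus a mod $p$ homology isomorphism in degrees at most $2d$, and hence in all degrees. As $Y$ is indecomposable, $T_a$ or $T_b$ is contractible.
\end{proof}

The \emph{axes} of a map out of a product are its restrictions to the factors. We write $\Delta$ for the diagonal.

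\begin{proposition}\label{prop:axes}
Let $f\colon Y^k\to Y$ be a map.
\begin{itemize}
\item[(i)] If $f\Delta$ is an equivalence, then some axis of $f$ is an equivalence.
\item[(ii)] Suppose $Y$ is not an H-space. Then at most one axis of $f$ is an equivalence, and if one is, then so is $f\Delta$.
\end{itemize}
\end{proposition}
\begin{proof}
By restricting and identifying variables, and by induction, we reduce to $k=2$. Let $a,b$ be the axes, and let $\alpha,\beta$ be the induced endomorphisms of $V$.

(i) After composing $f$ with an equivalence we may assume that $\alpha+\beta=1$. Put $f_1=f$ and $f_{r+1}(x,y)=f(f_r(x,y),y)$. The second axis of $f_r$ induces $1-\alpha^r$. Let $(U,N)$ be the Fitting pair of $\alpha$, and choose $r\geq1$ such that $\alpha^r$ is the identity on the finite group $U/pU$. Then $1-\alpha^r$ has Fitting pair $(N,U)$. By Lemma \ref{lem:split}, either $N=0$ and $\alpha$ is invertible, or $U=0$ and $\beta=1-\alpha$ is invertible.

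(ii) We may assume that $a$ is the identity. If $b$ were an equivalence, $f(x,b^{-1}y)$ would be an H-space structure. So the Fitting pair $(U,N)$ of $\beta$ has $N\neq0$. Choose $r\geq1$ such that $\beta^r$ is the identity on $U/pU$. Put $c_0(x)=x$ and $c_{j+1}(x)=f(c_j(x),b^{r-1}x)$. Then $c_{p-1}$ induces $1+(p-1)\beta^r$, which has Fitting pair $(N,U)$. Hence $U=0$, and $f\Delta$ induces the automorphism $1+\beta$.
\end{proof}

\begin{corollary}\label{cor:retract}
If $Y$ is a retract of $Z_1\times\dots\times Z_k$, then it is a retract of some $Z_i$.
\end{corollary}
\begin{proof}
If the retraction is $r$ and the section is $(g_1,\dots,g_k)$, apply (i) to $r\circ(g_1\times\dots\times g_k)$.
\end{proof}

\subsection{Exponents}

For the rest of this section $A$ is a simply connected finite complex.

\begin{definition}
An integer $m\geq1$ is an \emph{exponent} of $A$ if for some prime $p$ there is an equivalence $A^\wedge_p\simeq Y^m\times Z$, where $Y$ is indecomposable, is not an H-space and is not a retract of $Z$. Let $M(A)$ be the additive submonoid of $\N$ generated by the exponents.
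\end{definition}

\begin{proposition}\label{prop:exponent}
Every theory in $\hComp(A)$ is $m$-undemanding for every nonzero $m\in M(A)$.
\end{proposition}
\begin{proof}
It suffices to treat an exponent $m$. Let $Y$ and $Z$ be as in the definition. To a map $f\colon Y^a\times Z^b\to Y^{a'}\times Z^{b'}$ we associate a function
\[
s_f\colon\{1,\dots,a',*\}\longrightarrow\{1,\dots,a,*\}
\]
preserving $*$. Write $f_{ji}\colon Y\to Y$ for the component of $f$ from the $i$-th copy of $Y$ to the $j$-th. By Proposition \ref{prop:axes}(ii), for each $j$ there is at most one $i$ for which $f_{ji}$ is an equivalence. Let $s_f(j)$ be this index, or $*$ if there is none.

We claim that $s_{fg}=s_g\circ s_f$. The component $(fg)_{ji}$ has the form $u\Delta$ for a map $u\colon Y^{a+b}\to Y$, obtained by feeding a separate variable into each factor of the domain of $f$. The axes of $u$ are the composites $f_{jl}g_{li}$ and $b$ maps which factor through $Z$. The latter are not equivalences, since $Y$ is not a retract of $Z$. By Proposition \ref{prop:axes}, the map $(fg)_{ji}$ is therefore an equivalence if and only if $f_{jl}$ and $g_{li}$ are both equivalences for some $l$. This proves the claim.

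In particular, every map $(A^\wedge_p)^k\to A^\wedge_p$ determines a coordinate operation of rank $m$. This assignment depends only on homotopy classes, and it preserves projections and composition. A homotopy model on $A$ gives one on $A^\wedge_p$, and hence a model by coordinate operations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
If $A$ is an H-space, apply Theorem \ref{B}. Otherwise some $A^\wedge_p$ is not an H-space, by Proposition \ref{prop:global}. Write it as a product of indecomposable spaces. Among the factors which are not H-spaces, choose one, $Y$, whose mod $p$ homology has maximal dimension. Let $Z$ be the product of all other factors.

If $Y$ were a retract of $Z$, it would be a retract of another factor $Y'$, by Corollary \ref{cor:retract}. A retract of an H-space is an H-space, so $Y'$ would not be one, and $Y\simeq Y'$ by maximality. This is impossible since $A$ is square-free. So $1$ is an exponent of $A$, and Proposition \ref{prop:exponent} applies.
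\end{proof}

\subsection{Repeated factors}

When factors are repeated, the homeomorphism type of $A$ can enter the answer.

\begin{theorem}\label{thm:powers}
Suppose that $A\simeq H\times Y_1^{m_1}\times\dots\times Y_r^{m_r}$, where $H$ is an H-space and all $m_i\in M(A)$. If $A$ is homeomorphic to a finite product $\prod_jB_j^{k_j}$ with all $k_j\in M(A)$, then $\Comp(A)$ is decidable. Otherwise it is $\Sigma^1_1$-complete.
\end{theorem}
\begin{proof}
Suppose $A$ is homeomorphic to such a product, and omit the factors with $k_j=0$. A theory which is $k_j$-undemanding for all $j$ is compatible with $A$. The converse holds by Proposition \ref{prop:exponent}. So $\Comp(A)$ is decidable.

By Theorem \ref{A} it remains to show that a rectifying $A$ is homeomorphic to such a product. We use the standard equational description of product decompositions; see \cite{gt}. List the factors of the given decomposition as $X_0=H,X_1,\dots,X_n$. Being a homotopy retract of $A$, the simply connected space $H$ may be taken to be a finite complex. Consider the equations
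\[
e_ie_ix\approx e_ix,\qquad e_i\,c(x_0,\dots,x_n)\approx e_ix_i,\qquad c(e_0x,\dots,e_nx)\approx x.
\]
Whenever $X_i$ and $X_j$ are copies of the same $Y_l$, add unary symbols $u_{ij}$ with
\[
e_ju_{ij}x\approx u_{ij}x,\qquad u_{ji}u_{ij}x\approx e_ix.
\]
Finally add $(\Theta_H)^{e_0}$. This theory has a homotopy model on $\prod X_i$. If $\iota_i$ and $\mathrm{pr}_i$ are the inclusions and projections, we take $e_i=\iota_i\mathrm{pr}_i$, $u_{ij}=\iota_j\mathrm{pr}_i$ and $c=\mathrm{pr}_0\times\dots\times\mathrm{pr}_n$.

If $A$ is rectifying, the theory has a model on $A$. In it, $(e_0,\dots,e_n)$ is a homeomorphism from $A$ onto $\prod e_i(A)$, and $u_{ij}$ restricts to a homeomorphism $e_i(A)\to e_j(A)$. The factor $e_0(A)$ is a simply connected model of $\Theta_H$, so it is a point by Proposition \ref{prop:strict}. Hence $A$ is homeomorphic to a product $\prod B_i^{m_i}$.
\end{proof}

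\section{Applications}

\subsection{Spheres and Lie groups}

By Theorem \ref{B}, the set $\Comp(A)$ is $\Sigma^1_1$-complete for $S^3$, for $S^7$ and for every nonabelian compact connected Lie group. Corollary \ref{cor:wild} applies to all of these. For products of spheres the answer is given by a numerical condition.

\begin{corollary}
Let $A=(S^3)^a\times(S^7)^b\times\prod_{i=1}^r(S^{n_i})^{m_i}$, where the $n_i\geq2$ are distinct and different from $3$ and $7$, and $m_i\geq1$. Then $\Comp(A)$ is decidable if both $a$ and $b$ lie in $\N m_1+\dots+\N m_r$, and $\Sigma^1_1$-complete otherwise.
\end{corollary}
\begin{proof}
A completed sphere is indecomposable, and its only noncontractible retract is itself. By Adams' theorem $(S^{n_i})^\wedge_2$ is not an H-space, since its projective plane would have mod $2$ cohomology $\F_2[x]/x^3$ with $x$ of degree $n_i+1$. By Corollary \ref{cor:retract} each $m_i$ is an exponent. By the same corollary, every indecomposable factor of any $A^\wedge_p$ is a completed sphere, and the Poincar\'e polynomial determines how often it occurs. So there are no other exponents, and $M(A)=\sum\N m_i$.

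If $a,b\in M(A)$, we are in the first case of Theorem \ref{thm:powers}. Conversely, if $A\cong\prod B_j^{k_j}$ with $k_j\in M(A)$, then in each degree the dimension of the indecomposables of $H^*(A;\Q)$ lies in $M(A)$. In degrees $3$ and $7$ these dimensions are $a$ and $b$.
\end{proof}

\subsection{Undemanding complexes}

The next result applies to all suspensions of connected finite complexes and to all simply connected finite complexes of dimension at most $3$.

\begin{corollary}
Let $A$ be a simply connected finite complex such that all cup products in $\tilde H^*(A;\F_p)$ vanish, for every $p$. Then $A$ is undemanding unless it is homotopy equivalent to a point, $S^3$ or $S^7$.
\end{corollary}
\begin{proof}
Each $A^\wedge_p$ is indecomposable or contractible, so $A$ is square-free. By Theorem \ref{C} we may assume that $A$ is an H-space. By Borel's theorem $H^*(A;\F_p)$ is then a tensor product of algebras on one generator \cite{kane}, so it has dimension at most $2$ for every $p$. Hence $A$ is contractible or a homotopy sphere, and Adams' theorem applies.
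\end{proof}

For rationally acyclic complexes the condition on exponents is also necessary.

\begin{corollary}
A simply connected finite complex $A$ with finite reduced integral homology is undemanding if and only if $1$ is an exponent of $A$.
\end{corollary}
\begin{proof}
One direction is Proposition \ref{prop:exponent}. Suppose $1$ is not an exponent. The space $A$ is the product of finitely many of its $p$-completions, and hence of finitely many indecomposable spaces. None of these is an H-space, because the top homology group of a connected finite H-complex is $\Z$ by Browder's theorem \cite{kane}.

Call a factor maximal if it is not a retract of an inequivalent factor. Every factor is a retract of a maximal one. By Corollary \ref{cor:retract} the multiplicity of a maximal factor is an exponent, so it is at least $2$. Let $W$ be the product of one copy of each maximal factor. Up to homotopy, $W^2$ is a retract of $A$ and $A$ is a retract of some $W^N$. These retractions give a homotopy model on $A$ of the equations
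\[
l\,c(x,y)\approx ex,\qquad r\,c(x,y)\approx ey,\qquad v(eu_1x,\dots,eu_Nx)\approx x,
\]
in which $e$ is the idempotent belonging to $W$. In a model by projections and constants on a two-element set, the last equation would force $e=\mathrm{id}$, and $c$ would then be injective. This is impossible, so $A$ is not undemanding by Corollary \ref{cor:invariance}.
\end{proof}

\subsection{Graphs and surfaces}

We need a variant of Taylor's argument with the fundamental group \cite{sae}.

\begin{lemma}\label{lem:pi1}
Let $A$ be a connected finite complex whose fundamental group $\pi$ is nontrivial, Hopfian, centreless and not a nontrivial direct product. Then $A$ is undemanding.
\end{lemma}
\begin{proof}
Under a surjection $\pi^k\to\pi$ the images of the factors commute and generate $\pi$. Their product is direct because the centre is trivial. So the surjection is a projection followed by a surjective endomorphism, which is an automorphism. To a map $A^k\to A$ assign this projection if the map is surjective on fundamental groups, and the constant otherwise. This assignment preserves projections and composition.
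\end{proof}

\begin{corollary}
Let $A$ be a connected finite graph with at least one edge, or a compact connected surface, possibly with boundary.
\begin{itemize}
\item[(i)] If $A$ is homeomorphic to $S^1$ or $T^2$, then $\Comp(A)$ is $\Sigma^0_1$-complete.
\item[(ii)] If $A$ is any other graph with first Betti number at most $1$, or a disc, an annulus or a M\"obius band, then $\Comp(A)$ is $\Sigma^1_1$-complete.
\item[(iii)] In all other cases $A$ is undemanding and $\Comp(A)$ is decidable.
\end{itemize}
\end{corollary}
\begin{proof}
Parts (i) and (ii) follow from Theorem \ref{B}. If $A$ has negative Euler characteristic, then $\pi_1A$ is a nonabelian free group or a hyperbolic surface group, and Lemma \ref{lem:pi1} applies. The sphere, the projective plane and the Klein bottle are undemanding by \cite{sae}.
\end{proof}

\appendix
\section{Appendix}

\subsection{The theories $W_n$}\label{app:test}

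We first describe the theories of Proposition \ref{prop:test} by Horn clauses and then convert these to equations. Finite axiomatization by means of auxiliary symbols goes back to Kleene \cite{kleene}, and in equational form to Bergstra and Tucker \cite{bt}. The replacement of an implication by two equations is also known from automated reasoning \cite{cs}. What needs care here is continuity.

A \emph{Horn theory} is a finite set of universally quantified implications $B_1\wedge\dots\wedge B_r\to C$, with $r\geq0$, whose parts are equations or relation symbols applied to terms. We assume that the function symbols include constants $0,1$ and a unary symbol $h$, and we write $p_i=h^i(1)$. A structure on $I$ is \emph{standard} if its operations are continuous, $0$ and $1$ have their usual values, and $h(x)=x/2$. Its relations may be arbitrary.

\begin{lemma}\label{lem:horn}
From a Horn theory $\mathcal H$ one can compute a theory $W$, containing the function symbols of $\mathcal H$, such that:
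\begin{itemize}
\item[(a)] on any model of $W$ the relation symbols of $\mathcal H$ can be interpreted so that $\mathcal H$ holds;
\item[(b)] the operations of any standard structure satisfying $\mathcal H$ extend to a model of $W$ on $I$.
\end{itemize}
\end{lemma}
\begin{proof}
We first pass to a Horn theory $\mathcal H'$ whose relations can be taken closed. Replace each relation symbol $R$ by a symbol $R'$ with one more argument. Add symbols $N$ and $E$, and the clauses
\begin{gather*}
N(1),\qquad N(t)\to N(ht),\qquad R'(t,\bar x)\to R'(ht,\bar x),\\
E(ht,y,z)\to E(t,y,z),\qquad E(1,y,z)\to y=z.
\end{gather*}
In each clause of $\mathcal H$, choose a new variable $t$, add the premise $N(t)$, and replace every premise $R(\bar u)$ by $R'(t,\bar u)$. Replace a conclusion $R(\bar u)$ by $R'(ht,\bar u)$, and a conclusion $u=v$ by $E(t,u,v)$. A structure satisfying $\mathcal H'$ satisfies $\mathcal H$ if we put $R=\bigcup_iR'(p_i,-)$.

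Now take a standard structure satisfying $\mathcal H$. Put $R_0=\emptyset$ for every $R$. Let $R_{i+1}$ consist of $R_i$ and all tuples obtained by one application of a clause of $\mathcal H$ whose relational premises hold at stage $i$. By induction $R_i$ is a compact subset of $R$. For $R$ of arity $k$, define
\[
R'=(\{0\}\times I^k)\cup\bigcup_i(\{p_i\}\times R_i).
\]
Let $N=\{0,p_0,p_1,\dots\}$, and let $E(t,y,z)$ mean that $t=0$ or $y=z$. These relations are closed and nonempty, and they satisfy $\mathcal H'$.

Next replace each atom $R(\bar u)$ of $\mathcal H'$ by $\chi_R(\bar u)=0$, where $\chi_R$ is a new function symbol. On $I$ it is interpreted as the distance to the closed set $R$, truncated at $1$. Every clause now has the form
\[
\bar a(\bar x)=\bar b(\bar x)\ \to\ u(\bar x)=v(\bar x),
\]
with $\bar a$ and $\bar b$ tuples of terms. Replace it by the equations
\[
\Phi(\bar x,\bar a(\bar x))\approx u(\bar x),\qquad \Phi(\bar x,\bar b(\bar x))\approx v(\bar x),
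\]
where $\Phi$ is new. These imply the clause. Conversely, on $I$ they prescribe $\Phi$ continuously on the closed graphs of $\bar a$ and $\bar b$. If the clause holds, the prescriptions agree on the intersection, and $\Phi$ exists by Tietze's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:test}]
Let $T_n$ be as in (R1). Let $T_n'$ consist of the finite sequences which are termwise at least as large as some member of $T_n$ of the same length. These trees are uniformly computable. By K\"onig's lemma $T_n'$ has an infinite branch if and only if $n\in S$.

We describe a Horn theory $\mathcal H_n$ with function symbols $0,1,h$ and binary symbols $D,F$. Its first clauses are
\begin{equation}\label{eq:basic}
\begin{gathered}
D(x,x)=x,\qquad D(hx,x)=0,\qquad D(F(v,0),0)=v,\\
D(x,y)=0\to D(hx,y)=0.
\end{gathered}
\end{equation}
The next clauses describe arithmetic, with $p_i$ standing for the number $i$:
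\begin{gather*}
\mathrm{Num}(1),\qquad \mathrm{Num}(x)\to\mathrm{Num}(hx),\\
\mathrm{Num}(x)\to\mathrm{Add}(x,1,x),\qquad \mathrm{Add}(x,y,z)\to\mathrm{Add}(x,hy,hz),\\
\mathrm{Num}(x)\to\mathrm{Mul}(x,1,1),\qquad \mathrm{Mul}(x,y,z)\wedge\mathrm{Add}(z,x,w)\to\mathrm{Mul}(x,hy,w).
\end{gather*}
By (R3), a computable relation $R$ on $\N$ is expressed by the solvability of a conjunction $[R]$ of such atoms in auxiliary variables. We include in $[R]$ the atom $\mathrm{Num}(x)$ for each of its variables. Whenever $R(i_1,\dots,i_k)$ holds, $[R](p_{i_1},\dots,p_{i_k})$ is solvable in every structure satisfying the arithmetic clauses.

Fix an effective numbering $\#$ of finite sequences, and write $\sigma j$ for the sequence $\sigma$ followed by $j$. Put
\[
\mathrm{Next}=\{(\#\sigma,j,\#(\sigma j))\},\qquad \mathrm{Out}=\{(n,\#\sigma):\sigma\notin T_n'\}.
\]
The last clauses of $\mathcal H_n$ are
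\begin{gather*}
\mathrm{Val}(p_{\#\emptyset},1),\qquad
\mathrm{Val}(a,v)\wedge[\mathrm{Next}](a,c,b)\to\mathrm{Val}(b,F(v,c)),\\
\mathrm{Val}(a,v)\wedge[\mathrm{Out}](p_n,a)\to v=0.
\end{gather*}
Define closed terms by $v_\emptyset=1$ and $v_{\sigma j}=F(v_\sigma,p_j)$. Then $\mathcal H_n$ implies $\mathrm{Val}(p_{\#\sigma},v_\sigma)$ for all $\sigma$, and hence
\begin{equation}\label{eq:out}
v_\sigma=0\quad\text{for all }\sigma\notin T_n'.
\end{equation}
Conversely, standard operations satisfying \eqref{eq:basic} and \eqref{eq:out} extend to a structure satisfying $\mathcal H_n$. It suffices to give the arithmetic symbols their intended meaning on $\{p_i\}$ and to put $\mathrm{Val}=\{(p_{\#\sigma},v_\sigma)\}$. Let $W_n$ be obtained from $\mathcal H_n$ by Lemma \ref{lem:horn}.

(i) Let $\alpha$ be a branch of $T_n$. Put $\gamma_j=\max\{2^{-i}:\alpha(i)>j\}$, or $\gamma_j=0$ if this set is empty. Then $\gamma_j\to0$, so there is a continuous $g\colon I\to I$ with $g(0)=0$ and $g(p_j)=\gamma_j$. Define
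\[
D(x,y)=\min(1,\max(0,2x-y)),\qquad F(v,x)=\max(0,v/2-g(x)).
\]
These satisfy \eqref{eq:basic}, and $v_\sigma\leq2^{-i}$ if $\sigma$ has length $i$. If $\sigma\notin T_n'$, then $\sigma(i)<\alpha(i)$ for some $i\geq 0$, so $g(p_{\sigma(i)})\geq2^{-i}$. Hence $v_\tau=0$ for the initial segment $\tau$ of $\sigma$ of length $i+1$, and for all extensions of $\tau$. This proves \eqref{eq:out}.

(ii) Take a compact Hausdorff model of $W_n$, with $n\notin S$. By \eqref{eq:basic} we have $D(p_i,p_j)=0$ for $i>j$. If $q$ is a cluster point of $(p_i)$, continuity gives $D(q,p_j)=0$ for all $j$, and then $q=D(q,q)=0$. So $0$ lies in the closure of $\{p_j\}$. If $v_{\sigma j}=0$ for all $j$, it follows that $F(v_\sigma,0)=0$, and so $v_\sigma=D(0,0)=0$. Starting from \eqref{eq:out}, induction over the well-founded tree $T_n'$ gives $1=v_\emptyset=0$.
\end{proof}

\subsection{H-structures from completions}

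Local-to-global principles of the following kind are classical; see \cite{sullivan,zabrodsky}. We include a proof of the version we need, which assumes no compatibility between the primes.

\begin{proposition}\label{prop:global}
If $A$ is a simply connected finite complex and every $A^\wedge_p$ is an H-space, then $A$ is an H-space.
\end{proposition}
\begin{proof}
We are given maps $\mu_p\colon A\times A\to A^\wedge_p$ extending the fold map on $A\vee A$. The map $A\to A^\wedge_p$ is an isomorphism on cohomology with coefficients in $\Z_p$. So $\mu_p$ makes $H^*(A;\Q_p)$ a Hopf algebra, and therefore $H^*(A;\Q)$ is free. Choosing integral generators gives a rational equivalence $A\to K=\prod K(\Z,n_i)$. Let $E$ be the Postnikov section of $A$ in degree $2\dim A$. It suffices to extend the fold map to a map $A\times A\to E$.

Call a space $\pi$-finite if it has finitely many nontrivial homotopy groups and these are finite. The fibre $\Phi$ of $E\to K$ is connected and $\pi$-finite. The fibration is classified by a map from $K$ to the universal cover of $B\mathrm{Aut}(\Phi)$, which is also $\pi$-finite. Put $K_N=\prod K(\Z/N,n_i)$. For finite coefficient groups we have $\varinjlim_NH^*(K_N)\cong H^*(K)$. By induction over the Postnikov tower of its target, the classifying map therefore factors through some $K_N$.

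Thus $E$ is pulled back from a fibration $E'\to K_N$ with fibre $\Phi$. Since $K$ is the homotopy fibre of the Bockstein $K_N\to BK$, the space $E$ is the homotopy fibre of a map $k\colon E'\to BK$. The space $E'$ is simply connected and $\pi$-finite, so it is a finite product of its $p$-primary parts $E'_p$. Viewed as a tuple of integral cohomology classes, $k$ is a sum of $p$-primary torsion classes $k_p$ coming from the $E'_p$. As $k$ vanishes on $A$, so does each $k_p$.

The map $A\to E'_p$ factors through $A^\wedge_p$. So the $\mu_p$ combine to a map $\mu'\colon A\times A\to E'$ extending the fold map. The class $k_p$ vanishes in $H^*(A^\wedge_p;\Z_p)=H^*(A;\Z_p)$. Hence $\mu'^*k_p$ is a $p$-primary torsion class which vanishes in $H^*(A\times A;\Z_p)$, and so it is zero. Therefore $\mu'$ lifts to $E$. On $A\vee A$ the lift differs from the fold map by the action of a map $A\vee A\to K$. Every such map extends over $A\times A$, so the lift can be corrected.
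\end{proof}

\end{document}
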